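\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}

\title[A ratio limit theorem for heat kernels]
{A Short Proof of a Strong Ratio Limit Theorem for Heat Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat kernel, criticality, quadratic form, ratio limit theorem.}

\begin{document}

\begin{abstract}
Fraas, Krej\v{c}i\v{r}\'{\i}k and Pinchover proved that, under two comparison
hypotheses, the quotient of the heat kernels of a subcritical and a critical
symmetric operator tends to zero for large times. We give a short direct proof,
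based only on the spectral theorem and local parabolic regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a nonnegative second-order elliptic operator $P$ on a connected
noncompact Riemannian manifold $M$, and write $k(x,y,t)$ for its minimal
positive heat kernel. One calls $P$ \emph{subcritical} or \emph{critical}
according as
\begin{equation}\label{eq:crit}
  \int_0^\infty k(x,y,t)\dd t \qquad (x\neq y)
\end{equation}
converges or diverges. M.~Fraas, D.~Krej\v{c}i\v{r}\'{\i}k and Y.~Pinchover
asked under what assumptions this distinction is visible at every large time,
and not only after integration.

\begin{conjecture}[\cite{FKP}]\label{conj}
If $k_+$ is the heat kernel of a subcritical operator $P_+$, and $k_0$ that of a
critical operator $P_0$, then $k_+(x,y,t)/k_0(x,y,t)\to0$ as $t\to\infty$,
locally uniformly in $M\times M$.
\end{conjecture}

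For Schr\"odinger operators on $\mathbb{R}^d$ with short-range potentials, this
follows from the asymptotics of M.~Murata \cite{Murata}. The main result of
\cite{FKP}, Theorem~3.1 there, confirms the conjecture for symmetric operators
such that the principal part of $P_+$ is dominated by that of $P_0$, and
$k_+(\cdot,o,t)$ is eventually dominated by $k_0(\cdot,o,t)$ for one point $o$.
See \cite[Section~8]{Psurvey} for a survey and \cite{GP} for an application.

The only proof known to us is the original one. It first treats separately the
case in which the spectrum of $P_+$ has a positive bottom. In the remaining case
it extracts a limit of the normalized kernel $k_+$ along a sequence of times,
and shows by an off-diagonal ratio limit lemma that this limit is stationary.
(The full limit need not exist; see \cite{Kozma} for graphs and \cite{Li} for
manifolds.) The corresponding limit for $k_0$ is identified with the ground
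state by a theorem of Anker, Bougerol and Jeulin \cite{ABJ}. A contradiction
then comes from Pinchover's Liouville comparison theorem \cite{Pliouv}, which in
turn rests on the ground state alternative of \cite{PT}.

Our purpose is to prove the same theorem without any of these steps. We use
\emph{the quotient itself as a multiplier} between the quadratic forms $Q_0$ and
$Q_+$ of the two operators: for every test function $f$,
\begin{equation}\label{eq:idea}
  \limsup_{t\to\infty}\,
  Q_+\!\left[\frac{k_+(\cdot,o,t)}{k_0(\cdot,o,t)}\,f\right]
  \le \Lambda\, Q_0[f],
\end{equation}
with $\Lambda$ independent of $f$. A critical form admits test functions of
small energy and large mass on a given ball, and a subcritical form does not.
So the multiplier must tend to zero.

The idea of moving test functions from one form to another by means of Jacobi's
identity is taken from \cite{Pliouv}, where it is applied to solutions and
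subsolutions of the elliptic equations. The new point is that it can be applied
to the heat kernels at a finite time, with an error that the spectral theorem
controls in one line. No limit of either kernel then has to be constructed or
identified. The log-convexity and the local comparability of heat kernels in
Lemma~\ref{lem:kernel} are known from the work of E.~B.~Davies \cite{Davies},
and Lemma~\ref{lem:var} is a standard criterion for transience
(cf.~\cite[Section~1.5]{FOT}). We include their proofs.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the setting and
collects the facts that concern a single operator. The theorem
(Theorem~\ref{thm:main}) is stated and proved in Section~\ref{sec:main}.
Section~\ref{sec:pos}, which is not needed for the proof, adds a rate of
convergence for positive perturbations.

\section{Preliminaries}\label{sec:prelim}

We work with the symmetric operators of \cite{FKP}. Let $M$ be smooth, of
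dimension $d$, with Riemannian density $\mathrm{d}x$, and let
\[
  Pu=-m^{-1}\operatorname{div}(mA\nabla u)+Du,\qquad \mathrm{d}\mu=m\dd x .
\]
Here $m>0$ is measurable with $m$ and $m^{-1}$ locally bounded; $A$ is a
measurable symmetric section of $\operatorname{End}(TM)$, locally bounded and
locally uniformly positive; and $D\in L^p_{\mathrm{loc}}(M)$ is real, with
$p>\max\{d/2,1\}$. Let $\cD$ be the space of real, bounded, compactly supported
$H^1$ functions. Put $|\xi|_A^2=\langle A\xi,\xi\rangle$ and
\[
  Q[f]=\int_M\bigl(|\nabla f|_A^2+Df^2\bigr)\dd\mu,\qquad f\in\cD .
\]
As in \cite{FKP}, it is always assumed that $Q\ge0$. The letter $P$ also stands
for the Friedrichs extension in $L^2(M,\mathrm{d}\mu)$, for which $\cD$ is a
form core, and $(\cdot,\cdot)$ is the inner product of this space.

The heat kernel $k$ is the kernel of $\ee^{-tP}$ with respect to $\mu$. It is
positive, continuous, symmetric in $x$ and $y$, and integrable near $t=0$ when
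$x\ne y$. The functions $k^x_t:=k(\cdot,x,t)$ satisfy
\[
  k^x_{s+t}=\ee^{-sP}k^x_t,\qquad (k^x_s,k^y_t)=k(x,y,s+t).
\]

Apart from these basic facts, we quote only the local parabolic Harnack
inequality and the H\"older estimate that accompanies it \cite{Moser,AS,SC}.
For each compact $K\subset M$ there are $c,\alpha>0$ such that every nonnegative
solution $h$ of $\partial_th+Ph=0$ in $M\times(0,\infty)$ satisfies
\begin{equation}\label{eq:harnack}
\begin{split}
  h(x,t)&\le c\,h(z,t+1),\\
  |h(x,t)-h(y,t)|&\le c\operatorname{dist}(x,y)^\alpha\,h(z,t+1)
\end{split}
\end{equation}
for all $x,y,z\in K$ and $t\ge1$.

Fix a point $o\in M$ and an open ball $B\Subset M$ containing it, and put
\[
  \kappa(t):=k(o,o,t)=\|k^o_{t/2}\|^2 .
\]
The function $\kappa$ is nonincreasing because $\ee^{-tP}$ is a contraction. It
is log-convex because $\kappa(s+t)^2\le\kappa(2s)\kappa(2t)$ by the
Cauchy--Schwarz inequality. Below, $c$ denotes positive constants that do not
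depend on the times $s,t$, and $a\asymp b$ means $c^{-1}b\le a\le cb$.

\begin{lemma}\label{lem:kernel}
Let $K\subset M$ be compact.
\begin{itemize}
\item[(i)] $k(x,y,t)\asymp\kappa(t)$ for $x,y\in K$ and $t\ge3$, and the
functions $k^o_t/\kappa(t)$, $t\ge3$, are equicontinuous on $K$.
\item[(ii)] $|Pk^o_t|\le c\,\kappa(t-s)/s$ on $K$ for $s>0$ and $t\ge s+3$.
\item[(iii)] If $P$ is critical, then $\kappa(t-s)/\kappa(t)\to1$ as
$t\to\infty$, for each $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $o\in K$. The first line of \eqref{eq:harnack}, used in
each space variable, gives $c^{-2}\kappa(t-2)\le k(x,y,t)\le c^2\kappa(t+2)$.
The second gives
$|k^o_t(x)-k^o_t(y)|\le c\operatorname{dist}(x,y)^\alpha\kappa(t+1)$.
Since $\kappa$ is nonincreasing, both claims follow. In particular,
\eqref{eq:crit} converges if and only if $\int_3^\infty\kappa<\infty$.

(ii) Write $t=s+2r$. By the spectral theorem $\|P\ee^{-sP}\|\le1/s$, so
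\[
  |Pk^o_t(x)|=\bigl|(k^x_r,P\ee^{-sP}k^o_r)\bigr|
  \le s^{-1}\sqrt{k(x,x,t-s)\,\kappa(t-s)},
\]
and (i) applies.

(iii) By log-convexity, $\kappa(t)/\kappa(t-s)$ is nondecreasing in $t$, and it
is at most $1$. If its limit were less than $1$, then $\kappa$ would decay
exponentially and $P$ would be subcritical.
\end{proof}

\begin{lemma}\label{lem:var}
The operator $P$ is subcritical if and only if
\[
  \Gamma:=\sup_{0\le f\in\cD}\Bigl(2\int_Bf\dd x-Q[f]\Bigr)<\infty .
\]
\end{lemma}

\begin{proof}
Since $Q[|f|]=Q[f]$, the restriction $f\ge0$ can be dropped. Let
$g=\mathbf{1}_B/m$ and $\varepsilon>0$. Completing the square, we get
\[
  \sup_{f\in\cD}\bigl(2(f,g)-Q[f]-\varepsilon\|f\|^2\bigr)
  =\bigl((P+\varepsilon)^{-1}g,g\bigr)
  =\int_0^\infty\ee^{-\varepsilon t}(\ee^{-tP}g,g)\dd t .
\]
The supremum over $\varepsilon$ gives
$\Gamma=\int_0^\infty(\ee^{-tP}g,g)\dd t$. The integrand is bounded by
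$\|g\|^2$. It equals $\int_B\int_Bk(x,y,t)\dd x\dd y$, which is comparable to
$\kappa(t)$ for $t\ge3$ by Lemma~\ref{lem:kernel}(i).
\end{proof}

Finally, we recall Jacobi's identity. If $h$ is a continuous function in the
domain of $P$ and $\eta\in\cD$, then
\begin{equation}\label{eq:jacobi}
  Q[h\eta]=\int_Mh^2|\nabla\eta|_A^2\dd\mu+\int_M\eta^2\,h\,Ph\dd\mu .
\end{equation}
Indeed,
$|\nabla(h\eta)|_A^2=h^2|\nabla\eta|_A^2+\langle A\nabla h,\nabla(h\eta^2)\rangle$,
and one tests $Ph$ against $h\eta^2$.

\section{The symmetric case}\label{sec:main}

The subscripts $+$ and $0$ indicate the operator to which an object of
Section~\ref{sec:prelim} belongs. The following is \cite[Theorem~3.1]{FKP}.

\begin{theorem}\label{thm:main}
Let $P_+$ and $P_0$ be operators as in Section~\ref{sec:prelim}, with $P_+$
subcritical and $P_0$ critical. Suppose that there are $C>0$ and $o\in M$ such
that
\begin{equation}\label{eq:H1}
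  m_+A_+\le C\,m_0A_0\qquad\text{a.e.\ in }M,
\end{equation}
and such that every $x\in M$ admits a time $T(x)$ with
\begin{equation}\label{eq:H2}
  k_+(x,o,t)\le C\,k_0(x,o,t)\qquad\text{for all }t>T(x).
\end{equation}
Then $k_+(x,y,t)/k_0(x,y,t)\to0$ as $t\to\infty$, locally uniformly in
$M\times M$.
\end{theorem}

\begin{proof}
Define
\[
  u_t=\frac{k_+(\cdot,o,t)}{\kappa_0(t)},\qquad
  v_t=\frac{k_0(\cdot,o,t)}{\kappa_0(t)},\qquad
  w_t=\frac{u_t}{v_t}.
\]
Fix $0\le f\in\cD$, and let $K$ be its support.

By \eqref{eq:H2} at $x=o$, we have $\kappa_+(t)\le C\kappa_0(t)$ for large $t$.
So by Lemma~\ref{lem:kernel}(i), for large $t$ the functions $u_t,v_t$ are
uniformly bounded and equicontinuous on $K$, and $v_t\ge c^{-1}$ there. By
\eqref{eq:H2}, $\max\{u_t-Cv_t,0\}$ tends to zero pointwise, hence uniformly on
$K$. Thus
\begin{equation}\label{eq:dom}
  u_t\le2Cv_t\qquad\text{on $K$, for large $t$}.
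\end{equation}
Moreover, for every $s>0$, parts (ii) and (iii) of Lemma~\ref{lem:kernel} give
\[
  \limsup_{t\to\infty}\,\sup_K\bigl(|P_+u_t|+|P_0v_t|\bigr)
  \le\frac cs\lim_{t\to\infty}\frac{\kappa_0(t-s)}{\kappa_0(t)}=\frac cs .
\]
Hence $P_+u_t$ and $P_0v_t$ tend to zero uniformly on $K$.

Now apply \eqref{eq:jacobi} to both operators, with $h=u_t$ and $h=v_t$
respectively, and with the same function $\eta=f/v_t\in\cD$. By what we have
just shown, the last integral in \eqref{eq:jacobi} is $o(1)$ in both cases. With
$\Lambda=4C^3$, it follows from \eqref{eq:H1} and \eqref{eq:dom} that
\begin{equation}\label{eq:key}
\begin{split}
  Q_+[w_tf]&=\int_Mu_t^2\,|\nabla\eta|_{A_+}^2\dd\mu_++o(1)\\
  &\le\Lambda\int_Mv_t^2\,|\nabla\eta|_{A_0}^2\dd\mu_0+o(1)
  =\Lambda\,Q_0[f]+o(1).
\end{split}
\end{equation}
This is \eqref{eq:idea}.

Let $\delta=\limsup_{t\to\infty}\inf_Bw_t$; note that $\delta\le C$, since
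$o\in B$. We insert $(\delta/\Lambda)w_tf$ into the definition of $\Gamma_+$,
use \eqref{eq:key}, and take the upper limit as $t\to\infty$. The result is
\[
  \Gamma_+\ge\frac{\delta^2}{\Lambda}\Bigl(2\int_Bf\dd x-Q_0[f]\Bigr).
\]
Here $f$ is arbitrary, while $\Gamma_+<\infty$ and $\Gamma_0=\infty$ by
Lemma~\ref{lem:var}. Therefore $\delta=0$. Finally, for $x,y$ in any compact
set, Lemma~\ref{lem:kernel}(i) yields
\[
  \frac{k_+(x,y,t)}{k_0(x,y,t)}\asymp\frac{\kappa_+(t)}{\kappa_0(t)}
  \asymp\inf_Bw_t\longrightarrow0 . \qedhere
\]
\end{proof}

\begin{remark}
The two hypotheses may be merged into a weaker one. It suffices that
$W:=\limsup_{t\to\infty}w_t$ be finite at $o$ and satisfy
$W^2m_+A_+\le Cm_0A_0$ a.e. Indeed, we still have $\kappa_+=O(\kappa_0)$.
Equicontinuity then shows that $W$ is continuous and that $w_t^2\le W^2+o(1)$
uniformly on $K$. By local ellipticity, $u_t^2m_+A_+\le2Cv_t^2m_0A_0$ a.e.\ on
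$K$ for large $t$, so \eqref{eq:key} holds with $\Lambda=2C$.
\end{remark}

\section{Positive perturbations}\label{sec:pos}

Heat kernels decrease when the potential increases. Hence \eqref{eq:H1} and
\eqref{eq:H2} hold with $C=1$ if $P_+=P_0+V$ with $V\ge0$, which is the case
singled out in \cite[Corollary~1]{FKP}. Here Lemma~\ref{lem:kernel}(i) already
gives the conclusion, together with a rate, by an argument familiar from renewal
theory.

\begin{proposition}\label{prop:rate}
Let $P_0$ be a critical operator as in Section~\ref{sec:prelim}, and let
$P_+=P_0+V$, where $0\le V\in L^p_{\mathrm{loc}}(M)$ and $V\ne0$. For each
compact $K\subset M$ there is $c>0$ such that, for $x,y\in K$ and $t>6$,
\[
  \frac{k_+(x,y,t)}{k_0(x,y,t)}\le c\,\Bigl(\int_3^{t-3}\kappa_0(s)\dd s\Bigr)^{-1}.
\]
The right-hand side tends to zero as $t\to\infty$.
\end{proposition}

\begin{proof}
Decreasing $V$ increases $k_+$, so we may assume that $V\neq0$ is bounded and
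compactly supported. Duhamel's formula, Lemma~\ref{lem:kernel}(i) and the
monotonicity of $\kappa_+$ give
\begin{align*}
  \kappa_0(t)&=\kappa_+(t)
  +\int_0^t\!\int_Mk_0(o,z,s)V(z)k_+(z,o,t-s)\dd\mu_0(z)\dd s\\
  &\ge c^{-1}\kappa_+(t)\int_3^{t-3}\kappa_0(s)\dd s .
\end{align*}
Another use of Lemma~\ref{lem:kernel}(i) gives the estimate, and
$\int_3^\infty\kappa_0=\infty$ because $P_0$ is critical.
\end{proof}

\end{document}
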